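\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Delaunay Triangulations of the Sphere]{The Deformation Space of Delaunay Triangulations of the Sphere via the Law of Sines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luo, Wu and Zhu proved that the deformation spaces of strictly Delaunay triangulations of the unit $2$-sphere, and of simplicial convex polyhedra inscribed in it, are homeomorphic to $SO(3)\times\mathbb R^{2n-3}$, where $n$ is the number of vertices. Their proof relies on Rivin's variational principle for hyperbolic volume. We give a short, self-contained proof with no variational principle. The law of sines yields one identity, which gives both the rigidity and the compactness needed for a continuity argument along a line segment.
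\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Smale \cite{Sm}, the orientation preserving diffeomorphisms of the $2$-sphere form a group with the homotopy type of $SO(3)$. Luo, Wu and Zhu \cite{LWZ} established two finite dimensional versions of this fact.

\begin{theorem}[\cite{LWZ}]
\label{main}
The deformation space of a strictly Delaunay triangulation of the unit sphere $\mathbb S^2$, and that of a simplicial convex polyhedron inscribed in $\mathbb S^2$, are each homeomorphic to the product of $SO(3)$ and a Euclidean space.
\end{theorem}

The purpose of this paper is to give a simpler proof. Besides elementary Euclidean and M\"obius geometry, we use two textbook facts. A continuous injection between manifolds without boundary of the same dimension is an open embedding (invariance of domain \cite[Theorem 2B.3]{Ha}), and a nonempty open convex subset of $\mathbb R^k$ is homeomorphic to $\mathbb R^k$.

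Throughout, $T=(V,E,F)$ is a simplicial complex whose underlying space $|T|$ is a $2$-sphere. We write $n=|V|$, so that $|E|=3n-6$.

\subsection{Delaunay triangulations of the unit sphere}
A \emph{convex geodesic triangulation} is an embedding of the $1$-skeleton of $T$ in $\mathbb S^2$ with geodesic edges of constant speed, which cuts $\mathbb S^2$ into spherical triangles, one for each face, each lying in an open hemisphere. It is \emph{strictly Delaunay} if, whenever $ABC$ and $ABD$ are adjacent triangles, the closed cap circumscribed about $ABC$ misses $D$. Let $X(T,\psi)$ be the space of strictly Delaunay convex geodesic triangulations isotopic to $\psi$. The first half of Theorem \ref{main} reads as follows.

\begin{theorem}
\label{mainX}
If $\psi$ is a strictly Delaunay convex geodesic triangulation, then $X(T,\psi)$ is homeomorphic to $SO(3)\times\mathbb R^{2n-3}$.
\end{theorem}

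Without the Delaunay condition, the study of such spaces goes back to Cairns \cite{Ca}, and the comparison with diffeomorphism groups is the subject of a conjecture of Connelly et al.\ \cite{CHHS}. Bloch-Connelly-Henderson \cite{BCH} settled the case of convex polygons, and a recent preprint of Cerf \cite{Ce} announces a proof for the sphere. None of these results is used here.

\subsection{Convex polyhedra inscribed in the unit sphere}
A \emph{convex realization} is an embedding $\varphi:|T|\to\mathbb R^3$, linear on faces, such that $\varphi(V)\subset\mathbb S^2$ and each face of $T$ is mapped onto a face of the convex hull $P_\varphi$ of $\varphi(V)$. Radial projection from an interior point of $P_\varphi$ turns $\varphi$ into a homeomorphism $|T|\to\mathbb S^2$. Let $Y(T,\psi)$ be the space of convex realizations for which this homeomorphism is isotopic to that of $\psi$. The second half of Theorem \ref{main} reads as follows.

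\begin{theorem}
\label{mainY}
If $\psi$ is a convex realization, then $Y(T,\psi)$ is homeomorphic to $SO(3)\times\mathbb R^{2n-3}$.
\end{theorem}

Nothing of this kind holds for inscribed polytopes of arbitrary dimension, by the universality theorems of Adiprasito-Padrol-Theran \cite{APT}.

\subsection{Connections between the two spaces}
Objects of both kinds are determined by their vertices, and we regard them as points of $(\mathbb S^2)^V$. Orient $T$ so that $\psi$ is \emph{positive}, meaning that its faces run counterclockwise when seen from outside. Let $X$ be the set of all positive strictly Delaunay convex geodesic triangulations, and $Y$ the set of all positive convex realizations.

It suffices to prove the two theorems for $X$ and $Y$. Indeed, isotopies preserve positivity, so $X(T,\psi)\subset X$ and $Y(T,\psi)\subset Y$. Equality follows once $X$ and $Y$ are known to be path connected, because a path gives an isotopy (for polyhedra, project from the centroid of the vertices). As in \cite{LWZ}, we will identify $X$ with
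$$
Y_0=\{\varphi\in Y:\text{the origin $O$ is in the interior of }P_\varphi\}.
$$

\subsection{Earlier proofs and organization}
The difficulty in Theorem \ref{main} is to show that $Y$ is a cell modulo M\"obius transformations. This goes back to Rivin \cite{R1,R2}, who showed that the intersection angles of the circumcircles identify the quotient with a convex set; see also Gu\'eritaud \cite{Gu}. The proof in \cite{LWZ} quotes the existence and uniqueness theorem of \cite{R1}, which is proved by maximizing hyperbolic volume over a polytope and excluding maxima on its boundary. Bobenko-Springborn \cite{BS} instead minimize a dilogarithmic functional of the radii. Either way one obtains an abstract flat metric. One must then check that it varies continuously, develop it onto a convex polygon, and lift it to a polyhedron.

Our proof needs no functional and never constructs a metric. We join the angles of two given polyhedra by a line segment and show that polyhedra cannot degenerate along it. This is done by the one-line estimate in Lemma \ref{two}(b), which we have not seen elsewhere.

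The other ideas have known sources. The identity in Lemma \ref{identity} is the critical point equation of Rivin's volume, and Lemma \ref{two}(a) is the convexity argument of \cite{R1,BS} with the functional removed. Obtaining compactness from an auxiliary angle structure is the idea behind the coherent angle systems of Colin de Verdi\`ere \cite{CdV} and of \cite{BS}. The continuity method is classical for polyhedra and circle patterns; see Alexandrov \cite{Al}, Thurston \cite{Th}, Rivin \cite{R2} and Zhou \cite{Zh}. Projection from a vertex is used as in \cite{R1,LWZ}.

Section 2 contains the identity and its two consequences. In Section 3 we show that the normalized polyhedra form a cell. In Section 4 we deduce Theorems \ref{mainY} and \ref{mainX}.

\section{Angle Structures and the Law of Sines}

Let $S$ be a finite triangulation of a disk. A \emph{corner} is a pair $c=(e,f)$, where $e$ is an edge of the face $f$; it stands for the angle of $f$ opposite to $e$. An \emph{angle structure} is a positive function $\theta$ on the corners whose sum in each face is $\pi$. Its \emph{edge invariant} is
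$$
\alpha_e(\theta)=\sum_{f\supset e}\theta_{(e,f)},
$$
a sum of two terms for an inner edge and of one term for a boundary edge. We call $\theta$ \emph{geometric} if it consists of the angles of a straight-line embedding of $S$ in the plane.

\begin{lemma}
\label{identity}
Let $\theta$ and $\eta$ be angle structures with the same edge invariant. If $\theta$ is geometric, then
$$
\sum_c(\theta_c-\eta_c)\log\sin\theta_c=0.
$$
\end{lemma}

\begin{proof}
Let $l_e$ be the edge lengths and $R_f$ the circumradii in an embedding with angles $\theta$. By the law of sines,
$$
\log\sin\theta_{(e,f)}=\log l_e-\log 2R_f .
$$
The differences $\theta_{(e,f)}-\eta_{(e,f)}$ sum to zero for each fixed $e$, and also for each fixed $f$.
\end{proof}

\begin{lemma}
\label{two}
Let $\theta$ and $\eta$ be as in Lemma \ref{identity}, with $\theta$ geometric. Suppose that $\varepsilon>0$ and that $\alpha_e\le\pi-\varepsilon$ for all edges $e$.
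\begin{enumerate}
\item[(a)] If $\eta$ is also geometric, then $\theta=\eta$.
\item[(b)] If $\eta_c\ge\varepsilon$ for all $c$, then $\sin\theta_c\ge\delta$ for all $c$, where $\delta>0$ depends only on $\varepsilon$ and $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{identity} in both orders and add:
$$
\sum_c(\theta_c-\eta_c)(\log\sin\theta_c-\log\sin\eta_c)=0.
$$
Group the terms by edges. Opposite to a boundary edge, $\theta_c=\eta_c$. Opposite to an inner edge $e$, the angles are $x,\alpha_e-x$ in $\theta$ and $y,\alpha_e-y$ in $\eta$. They contribute $(x-y)(\rho(x)-\rho(y))$, where
$$
\rho(x)=\log\frac{\sin x}{\sin(\alpha_e-x)}=-\log(\sin\alpha_e\cot x-\cos\alpha_e).
$$
Since $\sin\alpha_e>0$, the function $\rho$ is strictly increasing on $(0,\alpha_e)$. So the contribution is positive unless $x=y$, and therefore $\theta=\eta$.

(b) The function $x\,|\log\sin x|$ tends to $0$ as $x\to0$, so it is bounded on $(0,\pi-\varepsilon]$ by a constant $C_\varepsilon$. Every $\theta_{(e,f)}$ lies in this interval, being at most $\alpha_e$. Let $K$ be the number of corners. Since $\log\sin\theta_c\le0$, Lemma \ref{identity} gives, for each corner $c_0$,
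$$
\varepsilon\,|\log\sin\theta_{c_0}|\le\sum_c\eta_c\,|\log\sin\theta_c|=\sum_c\theta_c\,|\log\sin\theta_c|\le KC_\varepsilon .
$$
Take $\delta=\exp(-KC_\varepsilon/\varepsilon)$.
\end{proof}

\section{Normalized Polyhedra and Convex Polygons}

For a map $\varphi:V\to\mathbb S^2$, a positively ordered face $f=u_1u_2u_3$, and $x\in\mathbb R^3$, put
$$
D_\varphi(f,x)=\det\begin{pmatrix}1&1&1&1\\ \varphi(u_1)&\varphi(u_2)&\varphi(u_3)&x\end{pmatrix}.
$$
Then $\varphi\in Y$ if and only if
\begin{equation}
\label{convex}
D_\varphi(f,\varphi(v))<0\qquad\text{for all faces $f$ and vertices $v\notin f$}.
\end{equation}
Indeed, \eqref{convex} says that $\varphi$ is injective and that each face of $T$ spans a counterclockwise triangular face of $P_\varphi$. These faces are closed under adjacency, so they are all the faces of $P_\varphi$. In particular, $Y$ is open in $(\mathbb S^2)^V$. For $\varphi\in Y$, a point $x$ is interior to $P_\varphi$ if and only if $D_\varphi(f,x)<0$ for all $f$.

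Identify $\mathbb S^2$ with $\mathbb C\cup\{\infty\}$ by stereographic projection from the north pole $N$, and write $z_v$ for the point corresponding to $\varphi(v)$. Fix a face $v_0v_1v_2$ and define the space of \emph{normalized polyhedra}
$$
M=\{\varphi\in Y: z_{v_0}=\infty,\ z_{v_1}=0,\ z_{v_2}=1\}.
$$
It is open in $(\mathbb S^2)^{n-3}$, and so it is a manifold of dimension $2n-6$.

The simplices of $T$ that do not contain $v_0$ form a triangulated disk $T_0$. For an angle structure $\theta$ on $T_0$, we extend the edge invariant to the remaining edges $e=v_0v$ of $T$ by letting $\alpha_e(\theta)$ be the sum of the angles at $v$. Thus $\alpha(\theta)\in\mathbb R^E$ depends linearly on $\theta$. The next lemma collects the standard properties of the projection.

\begin{lemma}
\label{proj}
Let $\varphi\in M$.
\begin{enumerate}
\item[(a)] The points $z_v$, $v\neq v_0$, define a straight-line embedding of $T_0$ onto a convex polygon whose extreme points correspond to the neighbors of $v_0$. Its angle structure $\theta(\varphi)$ determines $\varphi$.
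\item[(b)] Write $\alpha(\varphi)=\alpha(\theta(\varphi))$. For each $e\in E$, the circumcircles of the two faces containing $e$ meet at the angle $\alpha_e(\varphi)$, and $0<\alpha_e(\varphi)<\pi$.
\item[(c)] The vector $\alpha(\varphi)$ lies in the affine space
$$
L=\Big\{\alpha\in\mathbb R^E:\sum_{e\ni v}\alpha_e=(\deg v-2)\pi\text{ for all }v\in V\Big\},
$$
which has dimension $2n-6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each ray from $N$ that meets $P_\varphi\setminus\{N\}$ meets $\varphi(|T_0|)$ exactly once, at the point where it leaves $P_\varphi$. So projection from $N$ maps $\varphi(|T_0|)$ bijectively, triangle by triangle, onto a plane section of the cone of $P_\varphi$ at $N$. This section is a convex polygon with one extreme point for each edge at $v_0$. Starting from the edge $[0,1]$, the angles and the orientation determine the triangles one after another.

(b) The circumcircles of the faces at $v_0$ project to the lines along the sides of the polygon. For a triangle $f$ of $T_0$, the arc of its circumcircle cut off by a side $e$ meets $e$ at the angle $\theta_{(e,f)}$, by the tangent-chord theorem. These two facts give the first claim.

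If $e$ is not an inner edge of $T_0$, then $\alpha_e$ is an angle of a triangle or of the polygon, so it lies in $(0,\pi)$. Let $e$ be an inner edge and $f$ a face containing it. The closed cap cut off by the plane of $\varphi(f)$ contains no other vertex, and in particular misses $N$. So it projects to the closed circumdisk of $f$, and this disk misses the vertex across $e$. By the inscribed angle theorem, $\alpha_e<\pi$.

(c) Let $d=\deg v$ be the degree in $T$. If $v=v_0$, then $\sum_{e\ni v}\alpha_e$ is the angle sum of a $d$-gon. If $v$ is adjacent to $v_0$, it is the sum of all angles of the $d-2$ triangles of $T_0$ at $v$. Otherwise it is the sum of all angles of the $d$ triangles at $v$, less the angle $2\pi$ around $v$. In each case it equals $(d-2)\pi$.

A linear relation among the $n$ sums, with coefficients $\lambda_v$, satisfies $\lambda_u+\lambda_v=0$ for each edge $uv$. This forces $\lambda=0$ on each triangle. Hence $\dim L=|E|-n=2n-6$.
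\end{proof}

We can now prove the part of Rivin's theorem that we need.

\begin{theorem}
\label{cell}
The map $\alpha:M\to L$ is a homeomorphism onto an open convex set. Hence $M$ is homeomorphic to $\mathbb R^{2n-6}$ if it is nonempty.
\end{theorem}

\begin{proof}
The map is continuous, and it is injective by Lemmas \ref{two}(a) and \ref{proj}. By invariance of domain it is an open embedding.

To prove convexity, let $\varphi',\varphi''\in M$ and consider the angle structures
$$
\eta^t=(1-t)\,\theta(\varphi')+t\,\theta(\varphi''),\qquad 0\le t\le1.
$$
Choose $\varepsilon>0$ such that $\eta^t_c\ge\varepsilon$ and $\alpha_e(\eta^t)\le\pi-\varepsilon$ for all $c$ and all $e\in E$ when $t=0,1$. The same bounds then hold for all $t$. The set $I=\{t:\alpha(\eta^t)\in\alpha(M)\}$ is nonempty and open in $[0,1]$. Since $\alpha(\eta^t)$ traces the segment from $\alpha(\varphi')$ to $\alpha(\varphi'')$, it suffices to show that $I$ is closed.

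Suppose that $t_k\to t$ and $\alpha(\varphi_k)=\alpha(\eta^{t_k})$ with $\varphi_k\in M$. Passing to a subsequence, we may assume that $\varphi_k\to\varphi$ in $(\mathbb S^2)^V$. We show that $\varphi\in M$. Then $\alpha(\varphi)=\alpha(\eta^t)$ by continuity, so $t\in I$.

\emph{The limit is injective.} By Lemma \ref{two}(b), all angles of $\theta(\varphi_k)$ have sine at least $\delta$, with $\delta>0$ independent of $k$. So the ratio of two sides of any triangle is at most $1/\delta$. The triangles of $T_0$ are connected through their edges, and the edge $v_1v_2$ has length $1$. Therefore all edge lengths, and hence all altitudes, are bounded above and below by positive constants independent of $k$. The upper bound keeps the points $z_v$, $v\ne v_0$, away from $\infty$. The lower bound keeps them away from each other. Indeed, the segment from $z_u$ to another vertex $z_v$ lies in the convex polygon, so it starts in a triangle at $z_u$ and must reach the opposite side of that triangle.

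\emph{The limit satisfies \eqref{convex}.} Three distinct points of $\mathbb S^2$ are not collinear, so each $H_f=\{x:D_\varphi(f,x)\le0\}$ is a half-space. It contains $\varphi(V)$ by continuity. Let $g$ be the face adjacent to $f$ along an edge $e$. A circle depends continuously on three distinct points on it, so by Lemma \ref{proj}(b) the limiting circumcircles of $f$ and $g$ meet at the angle $\alpha_e(\eta^t)\in(0,\pi)$. Thus $\partial H_f\neq\partial H_g$, and $\partial H_f\cap H_g$ is the half-plane that is bounded by the line through $\varphi(e)$ and contains the triangle $\varphi(f)$. The three half-planes given by the three neighbors of $f$ intersect in $\varphi(f)$. So if $\varphi(v)\in\partial H_f$, then $\varphi(v)\in\varphi(f)$. This triangle meets $\mathbb S^2$ only at its vertices, and $\varphi$ is injective, so $v\in f$.
\end{proof}

\section{Proof of the Main Theorems}

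Let $G$ be the group of orientation preserving M\"obius transformations of $\mathbb S^2$, and let $B$ be the open unit ball. We recall two standard descriptions of $G$; see \cite{Ra}. First, $g\mapsto(g(\infty),g(0),g(1))$ is a homeomorphism from $G$ onto the space of triples of distinct points. Second, $G$ is the identity component of the Lorentz group $SO(1,3)$, and as such it acts on the closed ball (the Klein model): the matrix $g$ sends $(1,x)$ to a positive multiple of $(1,g(x))$. The stabilizer of $O$ is $SO(3)$, and the boost $b_x$ taking $x\in B$ to $O$ depends continuously on $x$. We let $G$ act on $(\mathbb S^2)^V$ by moving the vertices.

\begin{lemma}
\label{split}
The map
$$
\Phi:SO(3)\times B\times M\to Y,\qquad\Phi(r,x,\varphi)=r\,b_x\,\varphi,
$$
is a homeomorphism. Moreover, $\Phi(r,x,\varphi)\in Y_0$ if and only if $x$ is interior to $P_\varphi$.
\end{lemma}

\begin{proof}
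Each $g\in G$ has determinant $1$, so $D_{g\varphi}(f,g(x))$ and $D_\varphi(f,x)$ have the same sign for all $x$ in the closed ball. Hence $G$ preserves $Y$, and $g$ maps the interior of $P_\varphi$ onto that of $P_{g\varphi}$. By the first description of $G$, the map $(g,\varphi)\mapsto g\varphi$ is a homeomorphism from $G\times M$ to $Y$. By the second, $(r,x)\mapsto rb_x$ is a homeomorphism from $SO(3)\times B$ to $G$, with inverse given by $x=g^{-1}(O)$ and $r=gb_x^{-1}$. The last claim holds because $rb_x$ takes $x$ to $O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainY}]
Since $\psi\in Y$, Lemma \ref{split} shows that $M$ is nonempty. By that lemma and Theorem \ref{cell}, $Y$ is homeomorphic to $SO(3)\times\mathbb R^3\times\mathbb R^{2n-6}$.
\end{proof}

The next lemma is the spherical form of Delaunay's lemma \cite{De}. We include the usual proof for completeness.

\begin{lemma}
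\label{XY}
As subsets of $(\mathbb S^2)^V$, we have $X=Y_0$.
\end{lemma}

\begin{proof}
For $\varphi$ in either set and a positively ordered face $f=u_1u_2u_3$, the determinant $\Delta_f=\det(\varphi(u_1),\varphi(u_2),\varphi(u_3))$ is positive. Let $\ell_f$ be the linear function equal to $1$ at these three points. The cap circumscribed about $f$ is $\mathbb S^2\cap\{\ell_f\ge1\}$, and
$$
D_\varphi(f,x)=\Delta_f\,(\ell_f(x)-1).
$$
If $\varphi\in Y_0$, then radial projection from $O$ gives a positive convex geodesic triangulation, and it is strictly Delaunay by \eqref{convex}.

Conversely, let $\varphi\in X$. The cones over the spherical triangles tile $\mathbb R^3$. Let $h$ be the continuous function equal to $\ell_f$ on the cone over $f$, for each $f$. For adjacent faces $f$ and $g$, the function $\ell_g-\ell_f$ vanishes on their common wall, and by the Delaunay condition it is positive on the side of $g$. So the slope of $h$ along a line strictly increases at each transverse crossing of a wall.

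Given $f$ and $v\notin f$, choose a point in the cone over $f$ that lies in no linear subspace spanned by two vertices. The segment from this point to $\varphi(v)$ crosses walls transversely and one at a time, and it crosses at least one. Along the segment, $h-\ell_f$ is therefore zero at first and then strictly increasing. Hence $\ell_f(\varphi(v))<h(\varphi(v))=1$, which is \eqref{convex}. Also $D_\varphi(f,O)=-\Delta_f<0$, so $\varphi\in Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainX}]
By Lemmas \ref{XY} and \ref{split}, $M$ is nonempty and $X$ is homeomorphic to $SO(3)\times W$, where
$$
W=\{(x,\varphi):\varphi\in M,\ x\text{ is interior to }P_\varphi\}.
$$
Let $q_\varphi$ be the centroid of $\varphi(V)$, and let
$$
\nu_\varphi(y)=\max_{f\in F}\Big(1-\frac{D_\varphi(f,q_\varphi+y)}{D_\varphi(f,q_\varphi)}\Big)
$$
be the gauge function of $P_\varphi$ about $q_\varphi$. It is continuous in $(y,\varphi)$, nonnegative, and positively homogeneous in $y$. The point $q_\varphi+y$ is interior to $P_\varphi$ exactly when $\nu_\varphi(y)<1$. Therefore
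$$
(y,\varphi)\mapsto\Big(q_\varphi+\frac{y}{1+\nu_\varphi(y)},\ \varphi\Big)
$$
is a homeomorphism from $\mathbb R^3\times M$ to $W$, with inverse given by $y=(x-q_\varphi)/(1-\nu_\varphi(x-q_\varphi))$. By Theorem \ref{cell}, $W$ is homeomorphic to $\mathbb R^{2n-3}$.
\end{proof}

\end{document}
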